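\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb,hyperref}

\numberwithin{equation}{section}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem*{MainTheorem}{Main Theorem}

\newcommand{\bi}{{\boldsymbol i}}
\newcommand{\bj}{{\boldsymbol j}}
\newcommand{\bt}{{\boldsymbol t}}
\newcommand{\bu}{{\boldsymbol u}}
\newcommand{\bv}{{\boldsymbol v}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Si}{\mathfrak S}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}
\newcommand{\De}{\Delta}
\newcommand{\Pol}{\mathcal P}
\newcommand{\words}{\langle I\rangle}
\newcommand{\End}{\operatorname{End}}
\newcommand{\iso}{\stackrel{\sim}{\longrightarrow}}

\title[A short proof of affine cellularity in type $A$]{A short proof of affine cellularity for Khovanov-Lauda-Rouquier algebras in type $A$}
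\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kleshchev, Loubert and Miemietz showed that the Khovanov-Lauda-Rouquier algebras of type $A_\infty$ are graded affine cellular, with cell ideals generated by idempotents. We give a short proof of their theorem from the standard spanning set, the polynomial representation and the Schubert basis. It needs no dimension formula, no classification of irreducible modules and no categorification theorem.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of a theorem of Kleshchev, Loubert and Miemietz \cite{KLM}: the Khovanov-Lauda-Rouquier (KLR) algebras $R_\al$ of type $A_\infty$ are graded affine cellular, and each cell ideal is generated by an idempotent. We keep their basis, their cell chain and their ground rings.

The proof in \cite{KLM} draws on a good deal of representation theory. Spanning is deduced from the classification of irreducible modules \cite{KR}, first over fields and then over $\Z$. Linear independence comes from a graded dimension formula, obtained as a limit from the cyclotomic formula of \cite{BK} with the help of graded Specht modules \cite{KMR}. Kleshchev and Loubert \cite{KlL} extended the theorem to all finite types, deriving the dimension formula from the categorification theorem and Lusztig's PBW bases. Over a field, the corresponding homological properties were established geometrically in \cite{Kato} (in characteristic zero), algebraically in \cite{McN,BKM}, and by means of R-matrices in \cite{Mu}. Mathas and Tubbenhauer \cite{MT1,MT2} construct other affine and sandwich cellular bases by working in the larger weighted KLRW algebras.

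We recall the definition of Koenig and Xi \cite{KoXi} in its graded form. Throughout, $k$ is a noetherian domain. Let $A$ be a graded $k$-algebra with a homogeneous anti-involution $\tau$. A homogeneous ideal $J=\tau(J)$ is an \emph{affine cell ideal} if there exist
\begin{enumerate}
\item a finitely generated commutative graded $k$-algebra $B$ with an involution $*$, and a graded free $k$-module $V$ of finite rank;
\item a graded left action of $A$ on $\De=V\otimes_kB$ commuting with right multiplication by $B$; this makes $\De'=B\otimes_kV$ a $B$-$A$-bimodule by
\begin{equation}\label{EAction}
(b\otimes v)a=\operatorname{s}\bigl(\tau(a)(v\otimes b)\bigr),
\end{equation}
where $\operatorname{s}$ exchanges the tensor factors;
\item an isomorphism of graded $A$-$A$-bimodules $J\cong\De\otimes_B\De'$ under which $\tau$ becomes $v\otimes b\otimes c\otimes w\mapsto w\otimes c^*\otimes b^*\otimes v$.
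\end{enumerate}
One calls $A$ \emph{graded affine cellular} if it is a finite direct sum of $\tau$-stable graded $k$-submodules whose partial sums $0=J_0\subset J_1\subset\cdots$ are ideals, each $J_m/J_{m-1}$ being an affine cell ideal of $A/J_{m-1}$.

The rest of the notation is explained in Section~\ref{SPrel}. The root partitions of $\al$ form a totally ordered set $\Pi(\al)$. Each $\pi\in\Pi(\al)$ determines a set of permutations $\Si^\pi$, a polynomial algebra $\La_\pi\subseteq R_\al$ and elements $y_\pi,e_\pi\in R_\al$. Put
\[
I'_\pi=\sum_{w,v\in\Si^\pi}\psi_wy_\pi\La_\pi e_\pi\psi_v^\tau,\qquad
I_\pi=\sum_{\si\geq\pi}I'_\si,\qquad I_{>\pi}=\sum_{\si>\pi}I'_\si .
\]

\begin{MainTheorem}[\cite{KLM}]
We have $R_\al=\bigoplus_\pi I'_\pi$, and the $I_\pi$ form a cell chain which makes $R_\al$ graded affine cellular. Fix $\pi\in\Pi(\al)$, and use bars for images in $\bar R_\al=R_\al/I_{>\pi}$. Then $\bar e_\pi$ is an idempotent, and:
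\begin{enumerate}
\item[(i)] $b\mapsto\bar b\bar e_\pi$ is a graded algebra isomorphism $\La_\pi\iso\bar e_\pi\bar R_\al\bar e_\pi$;
\item[(ii)] the $\bar\psi_w\bar y_\pi\bar e_\pi$ with $w\in\Si^\pi$ form a basis of $\bar R_\al\bar e_\pi$ as a right $\bar e_\pi\bar R_\al\bar e_\pi$-module;
\item[(iii)] the $\bar e_\pi\bar\psi_v^\tau$ with $v\in\Si^\pi$ form a basis of $\bar e_\pi\bar R_\al$ as a left $\bar e_\pi\bar R_\al\bar e_\pi$-module;
\item[(iv)] the multiplication map $\bar R_\al\bar e_\pi\otimes_{\bar e_\pi\bar R_\al\bar e_\pi}\bar e_\pi\bar R_\al\to\bar R_\al\bar e_\pi\bar R_\al$ is bijective;
\item[(v)] $\bar R_\al\bar e_\pi\bar R_\al=I_\pi/I_{>\pi}$.
\end{enumerate}
\end{MainTheorem}

Our proof quotes only Theorems~\ref{TKLR} and~\ref{TSchubert}, which give the spanning set and polynomial representation of $R_\al$ and the Schubert basis of a polynomial ring. Its main tool is a module $M$ of dimension $|\Si^\pi|$ over a field of rational functions, obtained by evaluating the polynomial representation at finitely many points. The operators coming from $R_\al$ span all endomorphisms of $M$. Since the cell of $\pi$ is spanned over $\La_\pi$ by $|\Si^\pi|^2$ elements, these elements must be independent. The same module yields the nilHecke relations, and these in turn show that no further cells are needed. The argument runs directly over $k$, and the dimension formula of \cite{KLM} becomes a consequence of the theorem.

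Several ingredients have earlier sources. The lexicographic filtration, Lemma~\ref{LSpan} and the nilHecke algebra attached to equal blocks are in \cite{KLM}; for the last, see also \cite{BKM}. The module $M$ is a seminormal form for a product of segment modules with generic spectral parameters, in the spirit of \cite{KKK}. Seminormal forms were used to construct cellular bases of cyclotomic KLR algebras in \cite{HM,EM}. Lemma~\ref{LShuffle} is a standard property of Lyndon words \cite{Le,KR}. Proposition~\ref{PNull} is a categorical counterpart of the description of standard Lyndon words in type $A$ \cite{LR}, and its proof adapts the categorified Serre relations of \cite{KL}. Our contribution is to combine these into a proof that bypasses the representation theory mentioned above.

Section~\ref{SPrel} fixes notation. Section~\ref{SShuffle} constructs $M$, and Section~\ref{SNH} uses it to identify the nilHecke algebra. The Main Theorem is proved in Section~\ref{SMain}.

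\section{Preliminaries}\label{SPrel}

\subsection{Words and roots}
Let $I=\Z$, and fix $\al\in\bigoplus_{i\in I}\Z_{\geq0}\al_i$ of height $d$. Write $\words_\al$ for the set of words $\bi=(i_1,\dots,i_d)$ with $\al_{i_1}+\dots+\al_{i_d}=\al$. The group $\Si_d$, with simple transpositions $s_r$, permutes the places of any sequence of length $d$. Words are ordered lexicographically, a proper prefix counting as smaller.

A \emph{segment} is a word $[a,b]=(a,a+1,\dots,b)$ with $a\leq b$. We identify it with the positive root $\al_a+\dots+\al_b$. Thus $[a,b]<[a',b']$ means that $a<a'$, or that $a=a'$ and $b<b'$.

\subsection{KLR algebras}
The $k$-algebra $R=R_\al$ has generators $e(\bi)$ for $\bi\in\words_\al$, \emph{dots} $y_1,\dots,y_d$, and \emph{crossings} $\psi_1,\dots,\psi_{d-1}$. The $e(\bi)$ are orthogonal idempotents with sum $1$, and the dots commute with them and with each other. The crossing $\psi_r$ commutes with $y_s$ for $s\neq r,r+1$, and with $\psi_s$ for $|r-s|>1$. The remaining relations are $\psi_re(\bi)=e(s_r\bi)\psi_r$ and
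\begin{gather}
(\psi_ry_{r+1}-y_r\psi_r)e(\bi)=(y_{r+1}\psi_r-\psi_ry_r)e(\bi)=\de_{i_r,i_{r+1}}e(\bi),\label{EDot}\\
\psi_r^2e(\bi)=\begin{cases}
0&\text{if }i_{r+1}=i_r,\\
\pm(y_r-y_{r+1})e(\bi)&\text{if }i_{r+1}=i_r\pm1,\\
e(\bi)&\text{otherwise,}\end{cases}\label{EQuad}\\
(\psi_{r+1}\psi_r\psi_{r+1}-\psi_r\psi_{r+1}\psi_r)e(\bi)=\begin{cases}
\pm e(\bi)&\text{if }i_{r+2}=i_r,\ i_{r+1}=i_r\pm1,\\
0&\text{otherwise.}\end{cases}\label{EBraid}
\end{gather}
The $e(\bi)$ have degree $0$ and the dots have degree $2$. The degree of $\psi_re(\bi)$ is $-2$, $1$ or $0$ according as $|i_r-i_{r+1}|$ is $0$, $1$ or larger. The anti-involution $\tau\colon h\mapsto h^\tau$ fixes all generators.

For $w\in\Si_d$, let $\psi_w$ be the product of crossings along a chosen reduced word of $w$. Put $P_d=k[y_1,\dots,y_d]$ and $\epsilon(i,i')=\de_{i',i+1}-\de_{i',i}$.

\begin{Theorem}[{\cite[\S2.3]{KL}, \cite[\S3.2]{R}}]\label{TKLR}\leavevmode
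\begin{enumerate}
\item[(i)] For any choice of reduced words and any $\bi\in\words_\al$,
\[
Re(\bi)=\sum_{w\in\Si_d}\psi_wP_de(\bi)=\sum_{w\in\Si_d}P_d\psi_we(\bi).
\]
\item[(ii)] The algebra $R$ acts on the space $\Pol$ of families $F=(F_\bi)_{\bi\in\words_\al}$ of polynomials in $y_1,\dots,y_d$ by $(e(\bj)F)_\bi=\de_{\bi,\bj}F_\bi$, $(y_rF)_\bi=y_rF_\bi$ and
\[
(\psi_rF)_\bi=(y_r-y_{r+1})^{\epsilon(i_r,i_{r+1})}\bigl(s_r(F_{s_r\bi})-\de_{i_r,i_{r+1}}F_\bi\bigr).
\]
\end{enumerate}
\end{Theorem}

In particular, the grading of $R$ is bounded below, and $P_d$ embeds in $R$. Let $J_{\geq\bi}$ and $J_{>\bi}$ be the two-sided ideals generated by the $e(\bj)$ with $\bj\geq\bi$ and with $\bj>\bi$, respectively. Both are homogeneous and $\tau$-stable.

\begin{Lemma}\label{LRules}
Suppose that $e(s_r\bj)=0$ in some quotient of $R$. Then in this quotient $\psi_re(\bj)=0$, and:
\begin{enumerate}
\item[(i)] if $|j_r-j_{r+1}|>1$, then $e(\bj)=0$;
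\item[(ii)] if $|j_r-j_{r+1}|=1$, then $y_re(\bj)=y_{r+1}e(\bj)$;
\item[(iii)] if $j_r=j_{r+2}=j_{r+1}\pm1$ and also $e(s_{r+1}\bj)=0$, then $e(\bj)=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We have $\psi_re(\bj)=e(s_r\bj)\psi_r=0$. Now use \eqref{EQuad} and \eqref{EBraid}.
\end{proof}

\subsection{Root partitions}\label{SSRP}
A \emph{root partition} $\pi\in\Pi(\al)$ is a sequence of segments $\ga_1\geq\dots\geq\ga_n$ with sum $\al$. Its concatenation is denoted $\bi_\pi$, and words of this form are called \emph{dominant}. The $\ga_j$ are the maximal segments of $\bi_\pi$, since their first letters weakly decrease. So $\bi_\pi$ determines $\pi$, and we order $\Pi(\al)$ by these words.

The positions occupied by $\ga_j$ form the $j$th \emph{block}. Let $\Si^\pi$ be the set of $w\in\Si_d$ that are increasing on every block; these are the shortest left coset representatives for the Young subgroup of the blocks. If $\ga_j=\ga_{j+1}$, let $g_j\in\Si^\pi$ be the involution exchanging blocks $j$ and $j+1$. The $g_j$ are Coxeter generators of a product of symmetric groups $G_\pi\subseteq\Si^\pi$. Write $\ell$ for the length function of $G_\pi$ and $u_0$ for its longest element.

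Let $x_j=y_r$, where $r$ is the last position of block $j$. Then $G_\pi$ permutes the $x_j$, and we put
\[
P_\pi=k[x_1,\dots,x_n],\qquad \La_\pi=P_\pi^{G_\pi},\qquad y_\pi=\prod_{j=1}^nx_j^{\#\{j'<j\,\mid\,\ga_{j'}=\ga_j\}} .
\]
As a tensor product of rings of symmetric polynomials, $\La_\pi$ is a polynomial algebra on $n$ generators.

Put $\varphi_j=\psi_{g_j}$. No three strands of $g_j$ cross pairwise, so its reduced words differ only by commutations. Hence $\varphi_j$ is independent of choices and $\varphi_j^\tau=\varphi_j$. It commutes with $e(\bi_\pi)$, and $\varphi_je(\bi_\pi)$ has degree $-2l+2(l-1)=-2$, where $l$ is the length of $\ga_j$. For $u\in G_\pi$, let $\varphi_u$ be the product of the $\varphi_j$ along a reduced word of $u$ in $G_\pi$. No two strands cross twice in it, so $\varphi_u$ is one possible choice of $\psi_u$.

As in \cite{KLM}, we choose for $u_0$ a reduced word that commutations turn into its reverse. For example, use $s_1(s_2s_1)\cdots(s_{p-1}\cdots s_1)$ in each factor $\Si_p$ of $G_\pi$; its subword on any two consecutive generators is a palindrome. Define
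\[
\psi_\pi=\varphi_{u_0},\qquad e_\pi=\psi_\pi y_\pi e(\bi_\pi),\qquad m_\pi=y_\pi e_\pi .
\]
Then $\psi_\pi^\tau=\psi_\pi$ and $\deg e_\pi=0$.

\begin{Lemma}\label{LSym}
The algebra $\La_\pi$ commutes with $\psi_\pi e(\bi_\pi)$, $e_\pi$ and $m_\pi$. Moreover $m_\pi^\tau=m_\pi$ and $\tau(I'_\pi)=I'_\pi$.
\end{Lemma}

\begin{proof}
For $f\in P_d$, the relations give $\psi_rfe(\bj)=(s_rf)\psi_re(\bj)$ whenever $j_r\neq j_{r+1}$ or $s_rf=f$. Slide $b\in\La_\pi$ through $\varphi_je(\bi_\pi)$ one crossing at a time. If two crossing strands carry the same letter, then either they are the last strands of the two blocks, and $b$ is symmetric in their dots, or their dots do not occur in $b$. Hence $\varphi_jb\,e(\bi_\pi)=(g_jb)\varphi_je(\bi_\pi)=b\varphi_je(\bi_\pi)$, which gives the first claim. The element $m_\pi=y_\pi\psi_\pi y_\pi e(\bi_\pi)$ is fixed by $\tau$, so $\tau(\psi_wbm_\pi\psi_v^\tau)=\psi_vbm_\pi\psi_w^\tau$.
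\end{proof}

\section{The shuffle module}\label{SShuffle}

Fix $\pi=(\ga_1,\dots,\ga_n)\in\Pi(\al)$. Until the end of Section~\ref{SSCells} we abbreviate
\[
e=e(\bi_\pi),\qquad m=m_\pi,\qquad P=P_\pi,\qquad \La=\La_\pi,\qquad \bar R=R/J_{>\bi_\pi},
\]
and we omit the bars on elements of $\bar R$.

\subsection{Shuffles}
Let $K$ be the fraction field of a polynomial ring $k[z_1,\dots,z_n]$. We view a pair $(\bi,\bt)\in\words_\al\times K^d$ as a sequence of \emph{entries} $(i_r,t_r)$, each consisting of a letter and a \emph{label}. Let $\om_\pi$ be the word $\bi_\pi$ with label $z_j$ throughout block $j$. Its entries are distinct, so $\Si_d$ acts freely on its orbit. A \emph{shuffle} is an element of $\Omega=\Si^\pi\om_\pi$, that is, a rearrangement of $\om_\pi$ preserving the order within each block.

Let $\om=(\bi,\bt)$ be a shuffle. If $t_r\neq t_{r+1}$, then $s_r\om$ is again a shuffle. If $t_r=t_{r+1}$, then $i_{r+1}=i_r+1$.

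\begin{Lemma}\label{LShuffle}
If $\om=(\bi,\bt)\in\Omega$ and $\bi\geq\bi_\pi$, then $\om\in G_\pi\om_\pi$. In particular $\bi=\bi_\pi$.
\end{Lemma}

\begin{proof}
Write $\ga_1=[a,b]$. No block starts with a letter greater than $a$. As $i_1\geq a$, the first entry of $\om$ starts a block $j$ with $\ga_j=[a,b']$, and $b'\leq b$. Suppose that the first $r$ entries come from this block, where $1\leq r\leq b-a$. Then $\bi$ and $\bi_\pi$ share their first $r$ letters, so $i_{r+1}\geq a+r>a$. Entry $r+1$ therefore cannot start a new block, and it too comes from block $j$. It follows that $\ga_j=\ga_1$ and that $\om$ begins with the whole of block $j$. Delete this block and use induction on $n$.
\end{proof}

\subsection{The module}
Let $M$ be the $K$-vector space of functions $\Omega\to K$; it carries no grading. For $F\in M$ and $\om=(\bi,\bt)\in\Omega$, set
\begin{equation}\label{EModule}
\begin{gathered}
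(e(\bj)F)(\om)=\de_{\bi,\bj}F(\om),\qquad (y_rF)(\om)=t_rF(\om),\\
(\psi_rF)(\om)=(t_r-t_{r+1})^{\epsilon(i_r,i_{r+1})}\bigl(F(s_r\om)-\de_{i_r,i_{r+1}}F(\om)\bigr),
\end{gathered}
\end{equation}
where the last expression is read as $0$ if $t_r=t_{r+1}$.

\begin{Proposition}\label{PModule}
These formulas define a $K$-linear action of $\bar R$ on $M$. The operators coming from $\bar R$ span $\End_K(M)$ over $K$.
\end{Proposition}

\begin{proof}
Send $F\in K\otimes_k\Pol$ to the function $(\bi,\bt)\mapsto F_\bi(\bt)$ on $\Omega$. This map is onto $M$ by interpolation. It intertwines the operators of Theorem~\ref{TKLR}(ii) with those of \eqref{EModule}: the only point to note is that $t_r=t_{r+1}$ forces $\epsilon(i_r,i_{r+1})=1$, so that $(\psi_rF)_\bi(\bt)=0$. Hence $R$ acts on $M$. By Lemma~\ref{LShuffle}, $J_{>\bi_\pi}$ acts as zero.

Consider the $K$-algebra spanned by the image of $\bar R$. By interpolation again, it contains every diagonal matrix unit $E_{\om,\om}$. If $t_r\neq t_{r+1}$, then $E_{\om,\om}\psi_rE_{s_r\om,s_r\om}$ is a nonzero multiple of $E_{\om,s_r\om}$. Any two shuffles are joined by a sequence of such exchanges, since each can be sorted to $\om_\pi$. So the algebra contains all matrix units.
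\end{proof}

By Lemma~\ref{LShuffle}, $eM$ consists of the functions supported on $G_\pi\om_\pi$. It follows that
\begin{equation}\label{EScalar}
\text{each $b\in\La$ acts on $eM$ as the scalar $b(z_1,\dots,z_n)$.}
\end{equation}
Let $\one\in eM$ be the characteristic function of $G_\pi\om_\pi$. The map $P\to eM$, $f\mapsto f\one$, is injective, because $(f\one)(\om_\pi)=f(z_1,\dots,z_n)$. When $\ga_j=\ga_{j+1}$, define the divided difference
\[
\partial_j\colon P\to P,\qquad \partial_j(f)=\frac{f-g_jf}{x_{j+1}-x_j}.
\]

\begin{Lemma}\label{LDivDiff}
If $\ga_j=\ga_{j+1}$, then $\varphi_j(f\one)=\partial_j(f)\one$ for all $f\in P$.
\end{Lemma}

\begin{proof}
Both sides lie in $eM$. Let $\om\in G_\pi\om_\pi$ have labels $t$ and $t'$ on blocks $j$ and $j+1$, and let $F\in eM$. Expanding $(\varphi_jF)(\om)$ by \eqref{EModule} gives a combination of values of $F$ at shuffles that agree with $\om$ outside these two blocks. Of these, only $\om$ and $g_j\om$ lie in $G_\pi\om_\pi$. Thus
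\[
(\varphi_jF)(\om)=cF(g_j\om)+c'F(\om),
\]
with $c,c'\in K$ independent of $F$.

The word defining $\varphi_j$ is reduced, so $g_j\om$ is reached only by performing all its transpositions. Each of them moves an entry $(i,t)$ to the right past an entry $(i',t')$ and contributes the factor $(t-t')^{\epsilon(i,i')}$. Every ordered pair $(i,i')$ of letters of $\ga_j$ occurs once. If $\ga_j$ has length $l$, then $\sum_{i,i'}\epsilon(i,i')=(l-1)-l=-1$, and so $c=1/(t-t')$.

The same count shows that $\varphi_j$ lowers polynomial degree by one on $e\Pol$. It therefore kills the constants, so $\varphi_j\one=0$ and $c'=-c$. Now take $F=f\one$.
\end{proof}

\section{The nilHecke algebra}\label{SNH}

\subsection{Divided differences}
The following classical theorem is usually stated for a single symmetric group over $\Z$, with the variables in the opposite order. Our version follows by taking tensor products and extending scalars.

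\begin{Theorem}[{\cite[Chapter 2]{Man}}]\label{TSchubert}
The product $\partial_u$ of the $\partial_j$ along a reduced word of $u\in G_\pi$ depends only on $u$. We have $\partial_v\partial_u=\partial_{vu}$ if $\ell(vu)=\ell(v)+\ell(u)$, and $\partial_v\partial_u=0$ otherwise. The Schubert polynomials $S_u=\partial_{u^{-1}u_0}(y_\pi)$, for $u\in G_\pi$, form a basis of $P$ over $\La$, and $S_1=1$.
\end{Theorem}

Put $H=\End_\La(P)$. It contains the $\partial_u$, and it contains $P$ acting by multiplication. Let $\varepsilon\in H$ be the operator $f\mapsto\partial_{u_0}(y_\pi f)$. Write $P_+$ and $\La_+$ for the parts of positive degree.

\begin{Lemma}\label{LNH}\leavevmode
\begin{enumerate}
\item[(i)] The $\partial_u$ form a basis of $H$ as a left $P$-module.
\item[(ii)] We have $\varepsilon^2=\varepsilon$, $\varepsilon H\varepsilon=\La\varepsilon\cong\La$ and $H\varepsilon H=H$.
\item[(iii)] $P_+y_\pi\subseteq P\La_+$.
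\end{enumerate}
\end{Lemma}

\begin{proof}
By Theorem~\ref{TSchubert}, $\partial_v(S_u)=\de_{u,v}$ whenever $\ell(v)\geq\ell(u)$. So the matrix $(\partial_v(S_u))$ is unitriangular. This gives (i), because $h\mapsto(h(S_u))_u$ identifies $H$ with $P^{|G_\pi|}$ as a left $P$-module.

Taking $v=u_0$ shows that $\partial_{u_0}(P)\subseteq\La$. Since $\varepsilon(1)=1$, the operator $\varepsilon$ is a projection of $P$ onto $\La$, whence $\varepsilon H\varepsilon=\La\varepsilon\cong\La$. If $\lambda_u\colon P\to\La\subseteq P$ extracts the coefficient of $S_u$, then $1=\sum_uS_u\varepsilon\lambda_u$. This proves (ii).

Part (iii) holds because no $S_u$ has degree greater than that of $y_\pi$.
\end{proof}

\subsection{\boldmath The algebra $e\bar Re$}

\begin{Lemma}\label{LSpan}
In $\bar R$ we have $\bar Re=\sum_{w\in\Si^\pi}\psi_wPe$ and $e\bar Re=\sum_{u\in G_\pi}P\varphi_ue$.
\end{Lemma}

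\begin{proof}
If $r$ and $r+1$ lie in one block, then $s_r\bi_\pi>\bi_\pi$. By Lemma~\ref{LRules}, $\psi_re=0$ and $y_re=y_{r+1}e$. In particular $P_de=Pe$. Every $w\notin\Si^\pi$ has a reduced word ending in such an $s_r$, and for this choice $\psi_we=0$. Theorem~\ref{TKLR}(i) now gives the first equality, and also $e\bar Re=\sum_{w\in\Si^\pi}Pe\psi_we$.

Here $e\psi_we=0$ unless $w\bi_\pi=\bi_\pi$, in which case $w\in G_\pi$ by Lemma~\ref{LShuffle}. As the choice of reduced words was arbitrary, we may take $\psi_u=\varphi_u$ for $u\in G_\pi$ to obtain the second equality.
\end{proof}

\begin{Proposition}\label{PCorner}
There is an algebra isomorphism $e\bar Re\iso H$ with $fe\mapsto f$ for $f\in P$, and $\varphi_je\mapsto\partial_j$. Consequently, in $\bar R$,
\[
e_\pi^2=e_\pi,\qquad e_\pi\bar Re_\pi=\La e_\pi\cong\La,\qquad \bar Re\bar R=\bar Re_\pi\bar R .
\]
\end{Proposition}

\begin{proof}
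By Lemmas~\ref{LSpan} and~\ref{LDivDiff}, $e\bar Re$ preserves $P\one\cong P$, and its general element $\sum_uf_u\varphi_ue$ acts there as $\sum_uf_u\partial_u$. By Lemma~\ref{LNH}(i), this action is an isomorphism onto $H$. It sends $e_\pi$ to $\varepsilon$, so the rest is Lemma~\ref{LNH}(ii).
\end{proof}

\section{Affine cellular structure}\label{SMain}

\subsection{Cells}\label{SSCells}
Since $e_\pi$ is an idempotent in $\bar R$, we have there
\begin{equation}\label{EM}
m=y_\pi e_\pi,\qquad e_\pi=\psi_\pi m,\qquad m\psi_\pi m=m .
\end{equation}
Hence $\bar Rm=\bar Re_\pi$ and $\bar Rm\bar R=\bar Re\bar R$.

\begin{Theorem}\label{TCell}
Each element of $\bar Re\bar R$ can be written uniquely as
\[
\sum_{w,v\in\Si^\pi}\psi_wb_{w,v}m\psi_v^\tau\qquad(b_{w,v}\in\La).
\]
The $\psi_wm$ with $w\in\Si^\pi$ form a right $\La$-basis of $\bar Rm$, and the $m\psi_v^\tau$ with $v\in\Si^\pi$ form a left $\La$-basis of $m\bar R$.
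\end{Theorem}

\begin{proof}
\emph{Spanning.} By Lemma~\ref{LSym}, $N=\bar Rm$ is a graded right $\La$-module. Lemma~\ref{LNH}(iii) and \eqref{EM} give
\[
P_+m=P_+y_\pi e_\pi\subseteq Pe_\pi\La_+=P\psi_\pi m\La_+\subseteq N\La_+ .
\]
So, by Lemma~\ref{LSpan},
\[
N=\sum_{w\in\Si^\pi}\psi_wPm=\sum_{w\in\Si^\pi}k\psi_wm+N\La_+ .
\]
The grading of $N$ is bounded below, so induction on degree (graded Nakayama) yields $N=\sum_w\psi_wm\La$. Applying $\tau$, we get $m\bar R=\sum_v\La m\psi_v^\tau$. Therefore
\[
\bar Re\bar R=\bar Rm\bar R=\sum_{w\in\Si^\pi}\psi_w\La m\bar R=\sum_{w,v\in\Si^\pi}\psi_w\La m\psi_v^\tau .
\]

\emph{Independence.} By Proposition~\ref{PModule}, the operators on $M$ coming from $\bar Re\bar R$ span a two-sided ideal of the simple algebra $\End_K(M)$. This ideal is nonzero since $e\one=\one$, so it is the whole algebra. By \eqref{EScalar}, $\psi_wbm\psi_v^\tau$ acts as $b(z_1,\dots,z_n)\,\psi_wm\psi_v^\tau$. Thus the $|\Si^\pi|^2$ operators $\psi_wm\psi_v^\tau$ span $\End_K(M)$, which has dimension $|\Si^\pi|^2$. They are therefore linearly independent over $K$, and the $b_{w,v}$ are unique. The two one-sided independence statements are the cases $v=1$ and $w=1$.
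\end{proof}

\subsection{Ideal filtration}
Theorem~\ref{TCell} describes $J_{\geq\bi}/J_{>\bi}$ for dominant $\bi$. We now show that all other layers vanish.

\begin{Lemma}\label{LZero}
Let $\partial,x,x'$ be elements of a unital ring with $\partial^2=0$ and $\partial x'=x\partial+1$. If $\partial$ commutes with $x$ or with $x'$, then the ring is zero.
\end{Lemma}

\begin{proof}
Multiplying the second relation by $\partial$ on either side gives $\partial x'\partial=\partial=-\partial x\partial$. So $\partial=0$, and then $1=0$.
\end{proof}

\begin{Proposition}\label{PNull}
If $\bi\in\words_\al$ is not dominant, then $e(\bi)\in J_{>\bi}$.
\end{Proposition}

\begin{proof}
Work in $A=R/J_{>\bi}$, and call a word \emph{null} if its idempotent vanishes in $A$. Cut $\bi$ into maximal segments. As $\bi$ is not dominant, some segment $[a,b]$ is immediately followed by a larger one $[c,c']$. By maximality $c\neq b+1$, which leaves three cases.

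\emph{Case 1: $c>b+1$.} Exchanging the adjacent letters $b$ and $c$ gives a word greater than $\bi$. So $\bi$ is null by Lemma~\ref{LRules}(i).

\emph{Case 2: $a<c\leq b$.} Write $\bi=(\bu,c-1,c,\dots,b,c,\bv)$. All words beginning with $(\bu,c)$ or $(\bu,c+1)$ are greater than $\bi$, hence null. We claim that so are all words
\begin{equation}\label{ETwoWords}
(\bu,c-1,c+1,\dots)\qquad\text{and}\qquad(\bu,c-1,c,c,\dots).
\end{equation}
For the first kind this is Lemma~\ref{LRules}(i). Let $\bj$ be of the second kind, with the two letters $c$ in positions $r$ and $r+1$. By Lemma~\ref{LRules}(ii), $y_re(\bj)=y_{r-1}e(\bj)$, and this element commutes with $\psi_re(\bj)$. Apply Lemma~\ref{LZero} to $\psi_re(\bj)$, $y_re(\bj)$ and $y_{r+1}e(\bj)$ in the ring $e(\bj)Ae(\bj)$. It shows that $\bj$ is null, proving the claim.

If $b=c$, we are done. If $b>c$, Lemma~\ref{LRules}(i) lets us move the last displayed $c$ of $\bi$ to the left past $b,\dots,c+2$. So it suffices to show that any word $(\bu,c-1,c,c+1,c,\dots)$ is null. This follows from \eqref{ETwoWords} and Lemma~\ref{LRules}(iii).

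\emph{Case 3: $c=a$ and $c'>b$.} Put $\be=[a,b]$ and write $\bi=(\bu,\be,\be,b+1,\bv)$. Adding vertical strands $\bu$ on the left and $(b+1,\bv)$ on the right defines a non-unital homomorphism $R_{2\be}\to A$. It kills $J_{>(\be,\be)}$. Apply Proposition~\ref{PCorner} to the root partition $(\be,\be)$ of $2\be$. It shows that the images $\partial,x,x'$ of $\varphi_1,x_1,x_2$ in $e(\bi)Ae(\bi)$ satisfy the two relations of Lemma~\ref{LZero}.

Here $x'=y_re(\bi)$, where $r$ is the last position of the second $\be$. Since $s_r\bi>\bi$, Lemma~\ref{LRules}(ii) gives $x'=y_{r+1}e(\bi)$. This commutes with $\partial$, which involves only strands in positions at most $r$. Hence $\bi$ is null.
\end{proof}

\subsection{Proof of the Main Theorem}
Theorem~\ref{TCell} gives $J_{\geq\bi_\pi}=I'_\pi\oplus J_{>\bi_\pi}$ for every $\pi$. Proposition~\ref{PNull} gives $J_{\geq\bi}=J_{>\bi}$ for all other words $\bi$. By downward induction on the finite ordered set $\words_\al$,
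\[
R=\bigoplus_{\pi\in\Pi(\al)}I'_\pi,\qquad I_\pi=J_{\geq\bi_\pi},\qquad I_{>\pi}=J_{>\bi_\pi}.
\]
So the $I_\pi$ form a chain of ideals, and the summands $I'_\pi$ are $\tau$-stable by Lemma~\ref{LSym}. Fix $\pi$ and return to the abbreviations of Section~\ref{SShuffle}. The algebra $\bar R_\al$ of the theorem is our $\bar R$, and $I_\pi/I_{>\pi}=\bar Re\bar R$.

Idempotency of $e_\pi$ and parts (i) and (v) are Proposition~\ref{PCorner}. Part (ii) is contained in Theorem~\ref{TCell}, as $\bar Re_\pi=\bar Rm$. By \eqref{EM}, left multiplication by $\psi_\pi$ is a $\La$-linear bijection $m\bar R\to e_\pi\bar R$, whose inverse is left multiplication by $y_\pi$. It sends $m\psi_v^\tau$ to $e_\pi\psi_v^\tau$, and (iii) follows. The map in (iv) sends $\psi_wy_\pi e_\pi\otimes be_\pi\psi_v^\tau$ to $\psi_wbm\psi_v^\tau$, so it is bijective by (ii), (iii) and Theorem~\ref{TCell}.

It remains to check that $\bar Re\bar R$ is an affine cell ideal of $\bar R$. Take $B=\La$ with the trivial involution. Let $V$ be free on $\Si^\pi$, with $w$ in degree $\deg(\psi_we)+\ell(u_0)$. By Theorem~\ref{TCell} we may identify, up to a grading shift,
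\[
\De=\bar Rm\quad\text{via }w\otimes b\mapsto\psi_wmb,\qquad
\De'=m\bar R\quad\text{via }b\otimes v\mapsto bm\psi_v^\tau .
\]
The first identification defines the action of $\bar R$ on $\De$. The flip $\operatorname{s}$ becomes $\tau\colon\bar Rm\to m\bar R$, so the action \eqref{EAction} on $\De'$ is right multiplication. Since $\La$ commutes with $\psi_\pi e$, we have a bimodule homomorphism
\[
\De\otimes_\La\De'\to\bar Re\bar R,\qquad \xi\otimes\eta\mapsto\xi\psi_\pi\eta .
\]
By \eqref{EM}, it sends $w\otimes b\otimes c\otimes v$ to $\psi_wbc\,m\psi_v^\tau$. It is therefore bijective by Theorem~\ref{TCell}, and it has degree zero because $\deg m=2\ell(u_0)$. Finally, $\tau(\psi_wbc\,m\psi_v^\tau)=\psi_vcb\,m\psi_w^\tau$ is the image of $v\otimes c\otimes b\otimes w$, as required. \qed

\end{document}
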